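\documentclass[12pt,a4paper]{article}
\usepackage[margin=6em]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\roman*)}
\newtheorem*{theointro}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{exam}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbf H}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\cO}{\mathcal O}
\newcommand{\rO}{\mathrm O}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fD}{\mathfrak D}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\Lo}{\otimes^{\mathrm L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\PKZ}{P_{\mathrm{KZ}}}
\newcommand{\RG}{\mathrm R\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
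\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\Re}{\operatorname{Re}}

\title{Derived equivalences for global Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Etingof has attached a family of sheaves of Cherednik algebras to any smooth complex variety with an action of a finite group. We prove that two members of this family with the same Hecke parameters are derived equivalent. The equivalence is given by an explicit bimodule, cut out by conditions in codimension one. There is no restriction on the variety, the stabilisers, the twist or the parameters. The theorem extends the derived equivalences of Losev for rational Cherednik algebras and of Liu for trigonometric ones, and it applies in particular to elliptic Cherednik algebras.
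\end{abstract}

\section*{Introduction}

\subsection*{Global Cherednik algebras}
Let $X$ be a smooth connected quasi-projective complex variety, $G$ a finite group of automorphisms of $X$, and $\fD$ an equivariant sheaf of twisted differential operators. Let $X^\circ$ be the complement of the reflection hypersurfaces. The \emph{Cherednik algebra} $\bH_\kappa$ of Etingof~\cite{Et} is the subsheaf of $\bD=\fD_{X^\circ}\rtimes G$ generated by $\cO_X$, $G$ and the Dunkl--Opdam operators. Its parameter $\kappa$ consists of $l$ numbers for each orbit of reflection hypersurfaces with inertia group of order $l$.

Vector spaces give the rational Cherednik algebras, tori give the trigonometric double affine Hecke algebras, and abelian varieties give the elliptic Cherednik algebras. Powers of a curve give the algebras of Finkelberg--Ginzburg~\cite{FG}.

An $\cO_X$-coherent $\bH_\kappa$-module restricts to a twisted local system on $X^\circ$. Its monodromy around a reflection hypersurface satisfies a polynomial relation whose roots, the \emph{Hecke parameters}, are exponentials of $\kappa$. Many Cherednik algebras thus lie over one Hecke algebra, and in general they are not Morita equivalent. Rouquier~\cite[5.6]{Ro} conjectured, for the categories $\rO$ of rational Cherednik algebras, that they become equivalent on the derived level. We prove this principle for all $(X,G,\fD)$ and all modules.

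\subsection*{Derived equivalences}
The parameters with given Hecke parameters form an orbit of a product $\Sigma$ of extended affine symmetric groups. This group contains the integral shifts. To each $\sigma\in\Sigma$ we attach an $(\bH_{\sigma\kappa},\bH_\kappa)$-sub-bimodule $\bB_\sigma\subseteq\bD$, the \emph{translation bimodule}.

\begin{theointro}[= Theorem \ref{theo:main} + Proposition \ref{prop:converse}]
For all $\kappa$ and $\sigma$, the bimodule $\bB_\sigma$ is coherent over each of the two algebras and flat over $\cO_X$ on each side, and
\[
T_\sigma=\bB_\sigma\Lo_{\bH_\kappa}-\;:\ \Db(\bH_\kappa)\longrightarrow\Db(\bH_{\sigma\kappa})
\]
is an equivalence. It is the identity over $X^\circ$, and it preserves coherence and characteristic varieties.

Conversely, if $\bD$ contains a non-zero Harish-Chandra $(\bH_{\kappa'},\bH_\kappa)$-bimodule, then $\kappa$ and $\kappa'$ have the same Hecke parameters.
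\end{theointro}

In particular, $T_\sigma$ identifies the subcategories of complexes with $\cO_X$-coherent cohomology and intertwines the Knizhnik--Zamolodchikov functors. We also give a numerical condition under which $T_\sigma$ is a Morita equivalence (Proposition~\ref{prop:morita}).

\begin{exam}
Suppose that all inertia groups have order $2$, as for $S_n$ acting on the $n$-th power of a curve. Let $\bH_c$ be the algebra whose Dunkl operators have polar part $-c(1-s)/x$ along each reflection hypersurface $\{x=0\}$. Let $\mathsf Z$ be the union of these hypersurfaces and $e\in\C G$ the trivial idempotent. For the shift $c\mapsto c-1$, the translation bimodule is the reflexive hull over $\cO_X$ of
\[
\bH_{c-1}\cdot e\,\cO_X(\mathsf Z)\cdot\bH_c\subseteq\bD .
\]
For a linear action, this product is the image in $\bD$ of the usual shift bimodule, cf.~\cite{BEG}.
\end{exam}

\subsection*{Earlier work}
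Rouquier's conjecture was proved by Gordon--Losev~\cite{GL} for the groups $G(l,1,n)$, and by Losev~\cite{Lo17} in general. Losev~\cite{Lo21} then treated all modules over symplectic reflection algebras, by means of Procesi sheaves on $\mathbb Q$-factorial terminalisations. Liu~\cite{Liu} settled the trigonometric case with an explicit bimodule, for integral shifts. For spherical algebras of type $A$ on a curve, derived equivalences follow, under a hypothesis of finite global dimension, from the localisation theorem of McGerty--Nevins~\cite{MN}.

A global Cherednik algebra is formally locally a rational one, but this does not reduce our theorem to Losev's. His equivalences depend on auxiliary choices and on the linear structure, so they come with no gluing data. Liu's bimodule is canonical, but it is constructed from the nil-Hecke algebra of an affine Weyl group. What is needed is a bimodule which is defined without coordinates and is tilting for every complex reflection group and every parameter. Our proof does not use the equivalences just cited. It gives a new proof of their existence for rational and trigonometric Cherednik algebras, although we do not compare the functors.

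\subsection*{Algebraic construction}
In rank one we define $\bB_\sigma$ by a calculus of chambers, of the kind used by Webster~\cite{We} and Liu~\cite{Liu}. The result is a version of the tilting ideals of deformed preprojective algebras~\cite{BIRS,CK}. It can be written as a product of Cherednik algebras and idempotents, and in that form it makes sense along any reflection hypersurface. The global bimodule consists of the operators which satisfy this condition along every hypersurface.

\subsection*{Strategy of the proof}
After completion, the problem concerns a reflection group $W\subset\mathrm{GL}(V)$.
\begin{enumerate}
\item The rank one calculation shows that $T_\sigma$ is an equivalence outside codimension two.
\item Tensoring with a projective object of category $\rO$ does not decrease the depth of a bimodule (Proposition~\ref{prop:depth}). This lets us identify $T_\sigma$ from its restriction outside codimension two.
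\item For parameters in the same chamber or in antipodal chambers, a one-parameter deformation shows that $T_\sigma$ is a highest weight equivalence or a Ringel duality (Proposition~\ref{prop:antipode}). The argument adapts Rouquier's uniqueness of highest weight covers~\cite{Ro}, and Losev's refinement of it~\cite{Lo17}.
\item The degeneration technique of Bezrukavnikov--Losev~\cite{BL}, used also in~\cite{Lo17,Liu}, treats a single wall (Proposition~\ref{prop:simple}).
\item In general we prolong a gallery until it joins antipodal chambers. The wall-crossings along it compose to the half twist on exceptional collections, cf.~\cite{Bo,Lo16}. This gives two opposite bounds on the cohomological amplitude. They force a composite of wall-crossings to take projectives to free $\C[V]$-modules, and (ii) then identifies it with $T_\sigma$ (Theorem~\ref{theo:linear}).
\item Flatness and the tilting property are detected by the fibres at closed points of $X$.
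\end{enumerate}

\subsection*{Organisation}
Section~\ref{sec:reminder} contains the background. Section~\ref{sec:rank1} treats rank one, and Section~\ref{sec:transl} constructs the translation bimodules. Section~\ref{sec:O} studies their action on category $\rO$. The equivalences are proved in Section~\ref{sec:equiv}.

\section{Reminder on Cherednik algebras}\label{sec:reminder}
This section fixes the notation and states the known results that we use. Sheaves on $X$ are pushed forward to $Y=X/G$ without change of notation.

\subsection{Parameters}
A \emph{reflection hypersurface} $Z$ is a component of codimension one of some $X^g$. Its pointwise stabiliser $G_Z$ is cyclic of order $l=l_Z\ge2$. For $n\in\Z/l$, let $\ve_n=\ve_{Z,n}\in\C G_Z$ be the idempotent of the character by which $G_Z$ acts on $I_Z^n/I_Z^{n+1}$. Let $\fP$ be the space of $G$-invariant families of complex numbers $\kappa=(\kappa_{Z,n})_{Z,\,n\in\Z/l}$. We often omit the index $Z$. Put
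\[
\lambda_\rho=\kappa_\rho-\rho\qquad(\rho\in\Z).
\]
The \emph{Hecke parameters} at $Z$ are the $l$ numbers $\exp(2\pi i\lambda_\rho/l)$, $\rho\in\Z/l$, considered as a multiset.

Let $\Sigma$ be the product, over the orbits of reflection hypersurfaces, of the groups of bijections $\sigma:\Z\to\Z$ with $\sigma(\rho+l)=\sigma(\rho)+l$. It acts on $\fP$ by the rule $\lambda'_{\sigma\rho}=\lambda_\rho$, where $\lambda'$ belongs to $\sigma\kappa$. Equivalently,
\[
\sigma\kappa=\bar\sigma(\kappa+d_\sigma),\qquad (d_\sigma)_\rho=\sigma\rho-\rho,\qquad(\bar\sigma\kappa)_{\sigma\rho}=\kappa_\rho .
\]
Two parameters lie in the same orbit if and only if they have the same Hecke parameters. We call $\sigma$ a \emph{translation} if $\bar\sigma=1$. The vectors $d_\sigma$ of translations form a lattice $\fP_\Z$ of full rank in $\fP_\R$.

\subsection{The sheaves $\bH_\kappa$}
The subsheaf $\bH_\kappa\subseteq\bD$ is locally generated by $\cO_X$, $G$ and the operators
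\[
v-\sum_Z f_Z\sum_{n\in\Z/l}\kappa_{Z,n}\ve_{Z,n}.
\]
Here $v\in\fD$ has order $\le1$, and $f_Z\in\cO_X(Z)$ has the same polar part as $[v,x]/x$ for a local equation $x$ of $Z$. Etingof takes $\kappa_{Z,0}=0$; the general case reduces to this one by twisting $\fD$ by $\sum\kappa_{Z,0}Z$. We need two facts from \cite[\S2]{Et}; see also \cite[3.2]{BE}.

\begin{enumerate}[label=(H\arabic*)]
\item For the order filtration, $\gr\bH_\kappa=\cO_{T^*X}\rtimes G$. Hence $\bH_\kappa$ is locally noetherian of finite global dimension.
\item Let $b\in X$, $V=T_bX$ and $W=G_b$. The formal neighbourhoods of $b\in X$ and $0\in V$ can be identified $W$-equivariantly, so that $\fD$ becomes untwisted. Complete at the image of $b$ in $Y$, and let $e_b\in\widehat\cO_X$ be the idempotent belonging to $b$. Then $e_b$ is full, and $e_b\widehat\bH_\kappa e_b\subseteq e_b\widehat\bD e_b$ are the completions at $0$ of the algebras attached to $(V,W)$.
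\end{enumerate}
We write $\Db(\bH_\kappa)$ for the bounded derived category of complexes with quasi-coherent cohomology. In the linear case we also allow $\kappa$ to take values in a regular commutative $\C$-algebra $A$.

\subsection{Category $\rO$}
Let $W\subset\mathrm{GL}(V)$ be generated by reflections, and let $A$ be $\C$ or $R=\C[[\pi]]$. The category $\rO_\kappa$ consists of the $\bH_\kappa$-modules which are finite over $A[V]$ and on which the Dunkl operators are locally nilpotent. The Euler vector field $\theta$ lies in $\bH_\kappa$ for every $\kappa$, and defines a grading on $\bD$.

For $E\in\Irr W$ put
\[
\Delta(E)=\bH_\kappa\otimes_{A[V^*]\rtimes W}E,\qquad \Delta^r(E)=E^*\otimes_{A[V]\rtimes W}\bH_\kappa ,
\]
and let $\nabla(E)$ be the graded dual of $\Delta^r(E)$. On $E\subset\Delta(E)$, the element $\theta$ acts by
\[
h_E(\kappa)=\sum_{Z,n}\kappa_{Z,n}\,\frac{\operatorname{tr}(\ve_{Z,n}\mid E)}{\dim E}.
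\]
Let $\Lambda$ be the set of the rational linear forms $h_E$. The following facts are found in \cite{GGOR}; for $A=R$ see also \cite{Ro} and \cite[\S2]{Lo17}.

\begin{enumerate}[label=(O\arabic*)]
\item $\rO_\kappa$ is a highest weight category with standard objects $\Delta(E)$ and costandard objects $\nabla(E)$. For $E\ne F$, the groups $\Ext^\bullet(\Delta(E),\Delta(F))$ and $\Ext^\bullet(\nabla(F),\nabla(E))$ vanish unless $(h_E-h_F)(\kappa)\in\Z_{>0}$ in the residue field. Both $\Delta(E)$ and $\nabla(E)$ have generic rank $\dim E$.
\item $\Db(\rO_\kappa)$ is a full subcategory of $\Db(\bH_\kappa)$. Indeed, the Koszul resolution of $\Delta(E)$ shows that $\RHom(\Delta(E),\nabla(F))$ is the same in both.
\item An object is $\Delta$-filtered if and only if it is free over $A[V]$ \cite[2.21]{GGOR}. For $A=\C$, a complex $K\in\Db(\rO_\kappa)$ is such a module if and only if every $\RHom(K,\nabla(E))$ is concentrated in degree $0$.
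\item The fibre at a point of $V^\circ$ is an exact functor. It is represented by a projective object $\PKZ$, which is also $\nabla$-filtered \cite[5.21]{GGOR}. Both $\Delta(E)$ and $\nabla(E)$ occur in it $\dim E$ times.
\item Let $A=\C$. Completion at $0$ identifies $\rO_\kappa$ with the category of $\widehat\bH_\kappa$-modules finite over $\C[[V]]$. Together with (H2), this defines restriction functors to the categories $\rO$ of $(V,W_b)$, and these preserve projective objects \cite[2.3, 3.11]{BE}.
\end{enumerate}

\subsection{Very general points}
A \emph{very general} point is a closed point outside a suitable countable union of proper closed subsets. We write $k(\mathfrak p)$ for the residue field at $\mathfrak p$.

\begin{lemm}\label{lemm:general}
Let $K$ be a bounded complex of quasi-coherent sheaves with countably generated cohomology on a smooth complex variety.
\begin{enumerate}
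\item The cohomology of $K$ is free at a very general point.
\item Let $\mathfrak p$ be a scheme point and $b$ a very general point of its closure. Then $k(\mathfrak p)\Lo K$ and $k(b)\Lo K$ have cohomology in the same degrees.
\item If $k(b)\Lo K=0$ for all closed points $b$, then $K=0$. If $K$ is a sheaf and all $k(b)\Lo K$ lie in degree $0$, then $K$ is flat.
\end{enumerate}
\end{lemm}
\begin{proof}
On any irreducible variety, a countably generated sheaf is the union of a sequence of coherent subsheaves. The successive quotients are generically free, which gives (i). Applying this to the derived restriction of $K$ to the closure of $\mathfrak p$ gives (ii). The assertions of (iii) are standard when all scheme points are allowed, so they follow from (ii).
\end{proof}

\section{Calculus in rank one}\label{sec:rank1}
In this section we define $\bB_\sigma$ for the group $\mu_l$ acting on the line, and prove that it is tilting.

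\subsection{Definition}
Let $x$ be the coordinate, so that $\theta=x\partial_x$ and $x\ve_n=\ve_{n+1}x$. The algebra $\bH_\kappa$ is generated over $A$ by $x$, the $\ve_n$ and $y=x^{-1}(\theta-\sum\kappa_n\ve_n)$.

We regard the graded algebra $\bD$ as a category with set of objects $\Z$. The morphisms $n\to n'$ are the operators $x^{n'-n}f(\theta-n)\ve_n$ with $f\in A[t]$, and we identify such an operator with $f$. Composition is multiplication of polynomials. The operator $x:n\to n+1$ corresponds to $1$, and $y:n\to n-1$ corresponds to $t-\lambda_n$.

For subsets $J,J'\subset\Z$ which contain all sufficiently negative integers and are bounded above, put
\[
p(J',J)=\prod_{\rho\in J\setminus J'}(t-\lambda_\rho).
\]
Let $J_n=\Z_{\le n}$ and $J_n^\sigma=\sigma^{-1}J_n$. The morphisms $n\to n'$ of $\bH_\kappa$ form the ideal generated by $p(J_{n'},J_n)$, and those of $\bH_{\sigma\kappa}$ form the ideal generated by $p(J^\sigma_{n'},J^\sigma_n)$. Define $\bB_\sigma\subseteq\bD$ by
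\begin{equation}\label{eq:rank1}
\bB_\sigma(n\to n')=p(J^\sigma_{n'},J_n)\,A[t].
\end{equation}
Thus $\bB_1=\bH_\kappa$. The module $\bB_\sigma$ is free over $A$, and its formation commutes with base change. In a product $\bB_{\sigma'}\bB_\sigma$, the first factor is formed for the parameter $\sigma\kappa$.

\begin{lemm}\label{lemm:product}
We have $\bB_{\sigma'}\bB_\sigma\subseteq\bB_{\sigma'\sigma}$. Equality holds if $\lambda_a-\lambda_b$ is invertible for every pair $a<b$ with $\sigma a>\sigma b$ and $\sigma'\sigma a<\sigma'\sigma b$.
\end{lemm}
\begin{proof}
The polynomial $p(J'',J)$ divides $p(J'',J')p(J',J)$, with equality if $J\cap J''\subseteq J'\subseteq J\cup J''$. This gives the inclusion.

For the equality, localise $A[t]$ at a maximal ideal. Only the finite set $I$ of those $\rho$ for which $t-\lambda_\rho$ is not a unit now matters. Let $J=J_n$ and $J''=J^{\sigma'\sigma}_{n''}$. If $a\in I\cap J\cap J''$ and $b\in I\setminus(J\cup J'')$, then $a<b$ and $\sigma'\sigma a<\sigma'\sigma b$. The hypothesis gives $\sigma a<\sigma b$. Hence some $J'=J^\sigma_{n'}$ satisfies $I\cap J\cap J''\subseteq I\cap J'\subseteq J\cup J''$.
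\end{proof}

Let $\omega(\rho)=\rho+1$, and let $s_i$ exchange $i+lk$ and $i+1+lk$ for all $k$. Then $\bB_{\omega^k}=x^k\bH_\kappa$. Also $\bB_{s_i}=\bH_{s_i\kappa}(1-\ve_i)\bH_\kappa$. Indeed, $J_m^{s_i}=J_m$ for $m\not\equiv i$, and for any $n,n'$ one of these sets lies between $J_n\cap J^{s_i}_{n'}$ and $J_n\cup J^{s_i}_{n'}$.

Now let $\sigma=\omega^ks_{i_m}\cdots s_{i_1}$ be a reduced expression, and put $\kappa^{(j)}=s_{i_j}\cdots s_{i_1}\kappa$. No pair is inverted twice, so Lemma~\ref{lemm:product} gives
\begin{equation}\label{eq:intrinsic}
\bB_\sigma=x^k\,\bH_{\kappa^{(m)}}(1-\ve_{i_m})\bH_{\kappa^{(m-1)}}\cdots(1-\ve_{i_1})\bH_\kappa .
\end{equation}

\subsection{Tilting property}
\begin{prop}\label{prop:rank1}
Let $A=\C$. On each side, $\bB_\sigma$ is finitely generated of projective dimension at most $1$. The functor $\bB_\sigma\Lo-$ is a derived equivalence.
\end{prop}
\begin{proof}
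Write $\bB=\bB_\sigma$, $\bH=\bH_\kappa$ and $\bH'=\bH_{\sigma\kappa}$. Relabel $\Z$ by $\sigma$, so that $\bH'$ is given by the chain $(J_n)$. Each subset $K$ as above defines a graded $\bH'$-module $P_K:n\mapsto p(J_n,K)\C[t]$. The modules $P_a:=P_{J_a}$ are projective. The left module $\bB$ is a finite sum of modules $P_K$, and their shifts are the $P_K$ for $K$ in the chain which defines $\bH$.

Write $K=J_{a_0}\sqcup(b_1,a_1]\sqcup\dots\sqcup(b_k,a_k]$ with $a_0<b_1<a_1<\dots<a_k$. We claim that
\begin{equation}\label{eq:resolution}
0\to\bigoplus_{i=1}^kP_{b_i}\to\bigoplus_{i=0}^kP_{a_i}\to P_K\to0
\end{equation}
is exact. Here $P_{a_i}\to P_K$ is multiplication by $p(J_{a_i},K)$, and $P_{b_i}\to P_{a_{i-1}}\oplus P_{a_i}$ is $(1,-p(J_{b_i},J_{a_i}))$.

Evaluate at $n$. The map $P_{b_i}(n)\to P_{a_{i-1}}(n)$ is bijective if $b_i\le n$, and $P_{b_i}(n)\to P_{a_i}(n)$ is bijective otherwise. So the first arrow is injective with cokernel $P_{a_j}(n)$, where $j$ is the number of $i$ with $b_i\le n$. This cokernel maps isomorphically to $P_K(n)$, because $J_n\cap K\subseteq J_{a_j}\subseteq J_n\cup K$. This proves the claim.

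By \eqref{eq:resolution}, $\RHom(P_K,P_{K'})$ is the complex $\bigoplus P_{K'}(a_i)\to\bigoplus P_{K'}(b_i)$. Up to sign, its entries from $a_{i-1}$ and from $a_i$ to $b_i$ are
\[
\prod_{\rho\in(a_{i-1},b_i]\cap K'}(t-\lambda_\rho)\qquad\text{and}\qquad\prod_{\rho\in(b_i,a_i]\setminus K'}(t-\lambda_\rho).
\]
If $K'\subseteq K$, the former all equal $1$. The map is then onto, and its kernel projects isomorphically to $P_{K'}(a_k)$. If $K\subseteq K'$, the latter all equal $1$. The map is again onto, and its kernel projects isomorphically to $P_{K'}(a_0)$. In both cases the kernel is generated by multiplication by $p(K,K')$. Hence $\bH\cong\RHom_{\bH'}(\bB,\bB)$, and the functor is fully faithful.

The operation $J\mapsto-(\Z\setminus J)$ exchanges the two arguments of $p$, so the same results hold on the right. Thus $\bH'\cong\RHom_{\bH^{\mathrm{op}}}(\bB,\bB)$. As $\bB$ is a perfect right module, $\bH'$ lies in the thick subcategory generated by the left module $\bB$. So the functor is an equivalence.
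\end{proof}

\section{Translation bimodules}\label{sec:transl}
We now construct $\bB_\sigma$ in general and show that it is a Harish-Chandra bimodule.

\subsection{Definition}
A bimodule is \emph{differential} if $\operatorname{ad}f$ is locally nilpotent for every $f\in\cO_Y$. Every sub-bimodule of $\bD$ is differential. Such a bimodule can be localised or completed along $Y$ on either side, with the same result. These are flat base changes, and they commute with products and finite intersections in $\bD$. We may therefore take $X$ affine in what follows.

Let $X_Z$ be the complement of the reflection hypersurfaces other than $Z$, and let $U=X^\circ\cup\bigcup_ZX_Z$. The complement of $U$ has codimension at least $2$. Define $\bB_{\sigma,Z}\subseteq\fD(X^\circ)\rtimes G_Z$ by the right-hand side of \eqref{eq:intrinsic}, using the Cherednik algebras of $(X_Z,G_Z)$ and replacing $x^k$ by $I_Z^k$.

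Away from $Z$, this is all of $\fD\rtimes G_Z$, since that algebra is simple. At a point of $Z$, its completion is by (H2) that of the tensor product of \eqref{eq:rank1} with the differential operators in the remaining variables. So $\bB_{\sigma,Z}$ is independent of the reduced expression and satisfies Lemma~\ref{lemm:product}.

\begin{defi}
The \emph{translation bimodule} is $\bB_\sigma=\bigcap_Z\bB_{\sigma,Z}\cdot\C G\subseteq\bD$.
\end{defi}

As a left $\cO_X$-module, $\bB_\sigma$ restricts to $\bB_{\sigma,Z}\,\C G$ on $X_Z$, and it is the direct image of its restriction to $U$. Hence
\begin{equation}\label{eq:depthB}
\RG_{X\setminus U}(\bB_\sigma)\in\mathrm D^{\ge2}.
\end{equation}
By (H1), $\bH_\kappa$ has the same two properties as $\bB_1$, so $\bB_1=\bH_\kappa$. The construction is invariant under conjugation by $G$, so $\bB_{\sigma'}\bB_\sigma\subseteq\bB_{\sigma'\sigma}$. In particular, $\bB_\sigma$ is an $(\bH_{\sigma\kappa},\bH_\kappa)$-bimodule. It equals $\bD$ over $X^\circ$.

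In the situation of (H2), the hypersurfaces through $b$ correspond to the reflection hyperplanes of $W$, and the others impose no condition near $b$. Therefore
\begin{equation}\label{eq:local}
e_b\widehat\bB_\sigma e_b=\widehat{\bB_\sigma(V,W)},\qquad\bB_\sigma(V,W)=\bB_\sigma(V,W_0)\otimes_{\C W_0}\C W,
\end{equation}
where $W_0\subseteq W$ is generated by the reflections.

In the linear case the definition applies over any base $A$, and it gives a graded bimodule.

\subsection{Harish-Chandra property}
A bimodule is \emph{Harish-Chandra} if it has an exhaustive filtration, bounded below and compatible with the order filtrations, such that the two actions of $\cO_{T^*X}^G$ on the associated graded agree and make it coherent. Such a bimodule is differential, and it is coherent on each side.

\begin{prop}
$\bB_\sigma$ is a Harish-Chandra bimodule.
\end{prop}
\begin{proof}
Use the order filtration of $\bD$. Let $N$ bound all $|\sigma\rho-\rho|$. The polynomial $p(J^\sigma_{n'},J_n)$ has degree at least $n-n'-N$. So in rank one the principal symbols of elements of $\bB_\sigma$ have poles of order at most $N$. The same bound then holds along each $Z$. Hence $\gr\bB_\sigma$ is a submodule of the coherent module $\cO_X(N\sum Z)\otimes_{\cO_X}\cO_{T^*X}\rtimes G$.
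\end{proof}

The \emph{characteristic variety} of a coherent module is the support in $T^*X/G$ of its associated graded for a good filtration. It lies in the zero section exactly when the module is $\cO_X$-coherent.

\begin{lemm}\label{lemm:HC}
Let $\bB$ be a Harish-Chandra bimodule. The functors $\bB\Lo-$ and $\RHom(\bB,-)$ preserve coherence and do not enlarge characteristic varieties. They take Harish-Chandra bimodules to complexes with Harish-Chandra cohomology.
\end{lemm}
\begin{proof}
This is the usual argument with Rees modules, see \cite[\S3]{Lo17} or \cite[\S2]{Liu}. The modules $\Tor_i(\bB,M)$ and $\Ext^i(\bB,M)$ have filtrations whose associated graded modules are subquotients of $\Tor_i(\gr\bB,\gr M)$ and $\Ext^i(\gr\bB,\gr M)$. On the latter, $\cO_{T^*X}^G$ acts through $\gr M$.
\end{proof}

We write $T=T_\sigma=\bB_\sigma\Lo-$ and $S=\RHom(\bB_\sigma,-)$. Both functors are local on $Y$, and both are the identity over $X^\circ$.

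\section{Translation bimodules and category $\rO$}\label{sec:O}
From here until \S\ref{subsec:proof}, $X=V$ and $G=W$ is a reflection group. We write $\bB=\bB_\sigma$ and mark objects attached to $\kappa'=\sigma\kappa$ with a prime. Since $\bB$ is graded, Lemma~\ref{lemm:HC} shows that $T$ and $S$ preserve the categories $\Db(\rO)$. In this section $A=\C$, except where stated.

\subsection{Outside codimension two}
\begin{lemm}\label{lemm:U}
Over $U$, the functors $T$ and $S$ are mutually inverse, and $T(M)$ lies in degree $0$ if $M$ is torsion-free over $\C[V]$. If $\bB_A$ is formed over a base $A$, then for any $\C$-point $u$ of $A$ the map $\bB_A\Lo_Ak(u)\to\bB_u$ is an isomorphism over $U$.
\end{lemm}
\begin{proof}
By Steinberg's theorem, the stabiliser of a point of $U$ is trivial or of the form $W_Z$. So \eqref{eq:local} and Proposition~\ref{prop:rank1} show that $T$ and $S$ are inverse over $U$, and that $\Tor_i(\bB,-)$ vanishes there for $i\ge2$. Consequently, over $U$, $\Tor_1(\bB,M)$ embeds in $\Tor_1(\bB,M|_{V^\circ})=0$. The last assertion follows from \eqref{eq:rank1}.
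\end{proof}

\subsection{Fibres and depth}
\begin{lemm}\label{lemm:fibre}
Let $K$ be a bounded complex of bimodules with differential cohomology, $P\in\rO_\kappa$ a projective object and $b\in V$. Then
\[
\mathrm H^i\bigl(k(b)\Lo_{\C[V]}(K\Lo_{\bH_\kappa}P)\bigr)\cong\mathrm H^i\bigl(k(b)\Lo_{\C[V]}K\bigr)\otimes_{\bH_\kappa}P .
\]
If $b=0$ and $P$ is a generator, this vanishes only when $\mathrm H^i(k(0)\Lo K)=0$.
\end{lemm}
\begin{proof}
Since the cohomology of $K$ is differential, the right module $N=\mathrm H^i(k(b)\Lo K)$ is torsion for the maximal ideal of $b$ in $\C[V]^W$. It suffices to prove the following for any such module $N$: the groups $\Tor_j(N,P)$ vanish for $j>0$, and, if $b=0$ and $P$ is a generator, $N\otimes P\ne0$ when $N\ne0$.

By (H2) and (O5) we may assume $b=0$. If $N$ is finitely generated, its graded dual $N^\vee$ lies in $\rO_\kappa$, and the graded dual of $\Tor_j(N,P)$ is $\Ext^j(P,N^\vee)$. Both assertions then follow from (O2). The general case follows by passing to the union of the finitely generated submodules.
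\end{proof}

\begin{prop}\label{prop:depth}
Let $P$ be a projective generator of $\rO_\kappa$.
\begin{enumerate}
\item We have $\RG_{V\setminus U}(TP)\in\mathrm D^{\ge2}$. Hence $TP$ is a module, and it is the direct image of its restriction to $U$.
\item Let $K\in\mathrm D^{\le0}$ be a complex of Harish-Chandra bimodules and $K\to\bB$ a morphism. Suppose that it is an isomorphism over $V^\circ$, that $\mathrm H^0(K)\to\bB$ is surjective over $U$, and that $K\Lo P$ is a free $\C[V]$-module in degree $0$. Then $K\Lo-\to T$ is an isomorphism on $\Db(\rO_\kappa)$.
\end{enumerate}
\end{prop}
\begin{proof}
At a point $\mathfrak p$ of codimension $e$, the Koszul complex gives $\RHom(k(\mathfrak p),N_{\mathfrak p})=k(\mathfrak p)\Lo N[-e]$ for any complex $N$. So \eqref{eq:depthB} implies that $\Tor_i(k(\mathfrak p),\bB)=0$ for $\mathfrak p\notin U$ and $i>e-2$. By Lemma~\ref{lemm:general}(ii) and Lemma~\ref{lemm:fibre}, the same vanishing holds for $TP$. Thus the coherent complex $TP$ has depth at least $2$ along $V\setminus U$. It lies in $\mathrm D^{\le0}$, and in degree $0$ over $U$ by Lemma~\ref{lemm:U}. This proves (i).

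In (ii), the map of modules $K\Lo P\to TP$ is surjective over $U$. It is injective because its source is torsion-free and it is generically bijective. Both modules are direct images from $U$, so it is an isomorphism. Finally, $P$ generates $\Db(\rO_\kappa)$.
\end{proof}

\section{Derived equivalences}\label{sec:equiv}
The goal of this section is the following theorem.

\begin{theo}\label{theo:main}
For all $(X,G,\fD)$, $\kappa\in\fP$ and $\sigma\in\Sigma$, the functor $T_\sigma:\Db(\bH_\kappa)\to\Db(\bH_{\sigma\kappa})$ is an equivalence. It preserves coherence and characteristic varieties. Moreover, $\bB_\sigma$ is flat over $\cO_X$ on each side.
\end{theo}

We first treat category $\rO$, in the setting of Section~\ref{sec:O}.

\subsection{Deformation}
Deform $\kappa$ to $\kappa_R=\kappa+\pi v$ over $R=\C[[\pi]]$. We choose $v\in\fP$ so that the distinct forms in $\Lambda\cup\Lambda\bar\sigma$ have distinct values at $v$. Let $\mathbb K=\C((\pi))$. The categories $\rO$ for $\kappa_R$ and $\sigma\kappa_R$ are semisimple over $\mathbb K$. Let $\Omega\subseteq V\times\Spec R$ be the complement of $(V\setminus U)\times\{\pi=0\}$. This closed subset has codimension at least $3$.

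\begin{lemm}\label{lemm:deform}
On objects of the categories $\Db(\rO)$ over $R$, the unit and counit of $(T_R,S_R)$ are isomorphisms over $\Omega$. The complex $T_R\Delta_R(E)|_\Omega$ is an $R$-flat sheaf in degree $0$. There is a permutation $E\mapsto E'$ of $\Irr W$ such that
\[
T_{\mathbb K}\Delta_{\mathbb K}(E)\cong\Delta'_{\mathbb K}(E'),\qquad h_{E'}\circ\bar\sigma=h_E,\qquad h_E(d_\sigma)\in\Z .
\]
\end{lemm}
\begin{proof}
Over $\mathbb K$, no non-zero object of $\rO$ vanishes on $V^\circ$. Since $T$ and $S$ are the identity on $V^\circ$, they are exact and mutually inverse over $\mathbb K$. This defines $E'$. At the points of $U\times\{\pi=0\}$, the first two assertions follow from Lemma~\ref{lemm:U} and Nakayama's lemma.

As $\bB_R$ is graded by $\operatorname{ad}\theta$, the functor $T_{\mathbb K}$ preserves the eigenvalues of $\theta$ modulo $\Z$. So
\[
h_{E'}\bar\sigma(\kappa+d_\sigma+\pi v)-h_E(\kappa+\pi v)\in\Z .
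\]
The coefficient of $\pi$ gives $h_{E'}\bar\sigma=h_E$, and the constant term gives $h_E(d_\sigma)\in\Z$.
\end{proof}

\subsection{Stratification of $\fP$}
The \emph{walls} in $\fP_\R$ are the hyperplanes $\ker(h-h')$, for $h\ne h'$ in $\Lambda$. The components of their complement are the \emph{chambers}. By Lemma~\ref{lemm:deform}, the maps $\bar\sigma$ permute them.

The hyperplanes $\kappa_{Z,a}=\kappa_{Z,b}$, for $a\not\equiv b$ modulo $l$, are walls. Indeed, let $\chi_a$ be the character by which $W$ acts on the $a$-th power of the equation of $\bigcup_wwZ$. Then $h_{\chi_a}-h_{\chi_b}$ is a positive integral multiple of $\kappa_{Z,a}-\kappa_{Z,b}$. We note for later use that
\begin{equation}\label{eq:inversion}
\lambda_a=\lambda_b\quad\Longrightarrow\quad(\kappa+d_\sigma)_a-(\kappa+d_\sigma)_b=\sigma a-\sigma b .
\end{equation}

A point $\xi$ of a chamber is \emph{adapted} to $\kappa$ if $(h-h')(\kappa)\in\Z_{>0}$ implies $(h-h')(\xi)>0$, for all $h,h'\in\Lambda$. This holds whenever $\Re\kappa$ lies in the closure of the chamber of $\xi$.

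\subsection{Equal and antipodal chambers}
\begin{prop}\label{prop:antipode}
Let $\xi$ be adapted to $\kappa$. Suppose that one of the following holds, and define $M(E)$ accordingly:
\begin{enumerate}
\item[$(+)$] $\bar\sigma\xi$ is adapted to $\kappa'$, and $M(E)=\Delta'(E')$;
\item[$(-)$] $-\bar\sigma\xi$ is adapted to $\kappa'$, and $M(E)=\nabla'(E')$.
\end{enumerate}
Then $T:\Db(\rO_\kappa)\to\Db(\rO_{\kappa'})$ is an equivalence, and $T\Delta(E)\cong M(E)$.
\end{prop}
\begin{proof}
\emph{Step 1: $T_R\PKZ\cong\PKZ'$.} We work over $R$. Since $S_R$ is the identity over $V^\circ$, the complex
\[
\RHom(T_R\PKZ,N)=\RHom(\PKZ,S_RN)
\]
is the fibre of $N$, naturally in $N\in\rO_{\sigma\kappa_R}$. This property characterises $\PKZ'$.

\emph{Step 2: $S_RM_R(E)\cong\Delta_R(E)$ over $\Omega$.} By (O1) and (O4), $\PKZ$ has an increasing filtration with subquotients $\bigoplus_{h_E=h}\Delta_R(E)^{\dim E}$, in increasing order of $h(\xi)$. In both cases $\PKZ'$ has a filtration with subquotients $\bigoplus_{h_E=h}M_R(E)^{\dim E'}$, in the same order.

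By Lemma~\ref{lemm:deform} and Step 1, $T_R$ takes the first filtration to a filtration of $\PKZ'|_\Omega$ with $R$-flat subquotients. It agrees with the second filtration over $\mathbb K$, hence over $\Omega$. So $S_RM_R(E)|_\Omega$ is a direct summand of a sum of standard modules restricted to $\Omega$. The endomorphism ring of such a sum is unchanged by restriction to $\Omega$, and it is a product of matrix rings over $R$. The summand is therefore itself a sum of standard modules. Its generic fibre shows that it is $\Delta_R(E)$.

\emph{Step 3: a $\Delta$-filtered object $Q$.} Let $L_R$ be a projective generator in case $(+)$, and the sum of the indecomposable tilting objects in case $(-)$. It is free over $R[V]$ and filtered by the $M_R(E)$, and $\Ext^{>0}(L_R,M_R(E))=0$.

By Step 2, $S_RL_R|_\Omega$ is filtered by the sheaves $\Delta_R(E)|_\Omega$. Let $Q_R$ be its direct image under $j:\Omega\to V\times\Spec R$. As the complement of $\Omega$ has codimension at least $3$, we have $j_*\cO=\cO$ and $\mathrm R^1j_*\cO=0$. So $Q_R$ is $\Delta$-filtered, and $T_RQ_R\cong L_R$ over $\Omega$.

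Reduce modulo $\pi$. Over $U$ we obtain $TQ\cong L$ and $T\Delta(E)\cong M(E)$. Write $\Hom_U$ for morphisms of the restrictions to $U$. We claim that
\begin{equation}\label{eq:homs}
\Hom(Q,\Delta(E))=\Hom_U(Q,\Delta(E))\cong\Hom_U(L,M(E))=\Hom(L,M(E)).
\end{equation}
The middle isomorphism comes from Lemma~\ref{lemm:U}. The first equality holds because $\Delta(E)$ is free over $\C[V]$, and so does the last one in case $(+)$.

In case $(-)$, let $N\in\rO_{\kappa'}$ be supported on $V\setminus U$. Its graded dual $N^\vee$ has the same Hilbert series, so its support over $\C[V^*]$ has codimension at least $2$. The dual $L^\vee$ is free over $\C[V^*]$, since $L$ is $\nabla$-filtered. Thus $\Hom(N^\vee,L^\vee)=0$, and every extension of $N^\vee$ by $L^\vee$ splits over $\C[V^*]$. The splitting is the torsion submodule, which is stable under $\bH_{\kappa'}$. Hence $\Hom(L,N)=\Ext^1(L,N)=0$.

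Now take an element of $\Hom_U(L,M(E))$, viewed as a map from $L$ to the direct image of $M(E)|_U$. The vanishing of $\Hom(L,N)$ shows that it lands in the image of $M(E)$. The two vanishings together show that it lifts uniquely to $M(E)$. This proves \eqref{eq:homs}.

\emph{Step 4: conclusion.} Let $m$ be the multiplicity of $\Delta_{\mathbb K}(E)$ in $Q_{\mathbb K}$. It is also the multiplicity of $M_{\mathbb K}(E)$ in $L_{\mathbb K}$. Since $\Ext^1(L_R,M_R(E))=0$, the spaces in \eqref{eq:homs} have dimension $m$. Consider the exact sequence
\[
0\to\Hom(Q_R,\Delta_R(E))/\pi\to\Hom(Q,\Delta(E))\to\Ext^1(Q_R,\Delta_R(E))[\pi]\to0 ,
\]
where $[\pi]$ denotes the kernel of $\pi$. Its first two terms have dimension $m$. The $R$-module $\Ext^1(Q_R,\Delta_R(E))$ is torsion, so it vanishes. Thus $Q_R$ and $Q$ are projective.

Since $Q$ and $L$ are free over $\C[V]$, we have
\[
\End Q=\End_UQ\cong\End_UL=\End L .
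\]
So $Q$ has $|\Irr W|$ non-isomorphic indecomposable summands, and it is a generator. Proposition~\ref{prop:depth}(i) now gives $TQ\cong L$ on all of $V$. The object $L$ generates $\Db(\rO_{\kappa'})$ and has no higher self-extensions, and $T$ induces an isomorphism $\End Q\cong\End L$. Hence $T$ is an equivalence.

Finally, $\RHom(Q,SM(E))=\Hom(L,M(E))$. By \eqref{eq:homs}, this is isomorphic to $\Hom(Q,\Delta(E))$ as a module over $\End Q$. So $SM(E)\cong\Delta(E)$.
\end{proof}

\subsection{Simple wall-crossing}
For $u'-u\in\fP_\Z$, let $T_{u'\leftarrow u}$ be the functor attached to the translation which takes $u$ to $u'$.

\begin{prop}\label{prop:simple}
Let $C$ and $C'$ be adjacent chambers, separated by the wall $\Pi$. There exist $u,u'\in\kappa+\fP_\Z$ with $\Re u\in C$ and $\Re u'\in C'$ for which the following holds.
\begin{enumerate}
\item $T=T_{u'\leftarrow u}$ is an equivalence $\Db(\rO_u)\to\Db(\rO_{u'})$.
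\item There is a permutation $E\mapsto E'$ with $h_{E'}=h_E$, such that $T\Delta(E)$ is an iterated extension of one copy of $\Delta'(E')$ and of shifts of objects $\Delta'(F)$, where $h_F-h_E$ is zero on $\Pi$ and positive on $C'$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $u_0$ and $u_0+d$ in $\kappa+\fP_\Z$ with real parts in $C$ and $C'$. Let $D=u_0+\Pi_\C$ and $A=\C[D]$. Let $\bB_A$ be the bimodule for the translation by $d$, formed over $A$. For $u\in D$, let $T^\flat_u$ be the functor given by $\bB_A\Lo_Ak(u)$.

First let $u\in D$ be very general. Apply Lemma~\ref{lemm:general}(i) to the $A$-modules $\bB_A$ and $\mathrm H^i_{V\setminus U}(\bB_A)$. It shows that $\bB_A\Lo_Ak(u)$ is a module satisfying \eqref{eq:depthB}. By Lemma~\ref{lemm:U}, it equals $\bB_u$.

Moreover, a form $h-h'$ can take an integral value at $u$ or $u+d$ only if it vanishes on $\Pi$. Its values at $\Re u$ and $\Re u+d$ then have the signs that it has on $C$ and $C'$, which are opposite. So any $\xi\in C$ is adapted to $u$, and $-\xi$ is adapted to $u+d$. By Proposition~\ref{prop:antipode}$(-)$, $T^\flat_u$ is an equivalence and takes $\Delta(E)$ to $\nabla'(E')$.

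Now consider the following finitely many complexes over $A$:
\begin{enumerate}[label=(\alph*)]
\item the cones of the unit on $\Delta_A(E)$ and of the counit on $\Delta'_A(E)$;
\item the complexes $\Delta'^r_A(F)\Lo\bB_A$;
\item the complexes $\Delta'^r_A(F)\Lo\bB_A\Lo\Delta_A(E)$.
\end{enumerate}
By Lemma~\ref{lemm:HC}, their cohomology is finitely generated over a Cherednik algebra over $A$ in cases (a) and (b), and over $A$ in case (c). By generic freeness, these cohomology modules and $\bB_A$ are free over a dense open subset $D^\circ\subseteq D$. The complexes commute with derived base change. So their vanishing in each degree, and the dimensions in (c), are the same at every $u\in D^\circ$ as at a very general point.

At a point $u$, the graded dual of (b) is the value on $\nabla'(F)$ of the right adjoint of $T_u^\flat$. The dual of (c) is $\RHom(T^\flat_u\Delta(E),\nabla'(F))$. We obtain three conclusions for every $u\in D^\circ$.

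From (a), $T_u^\flat$ is an equivalence. From (b) and (O3), it takes projective objects to free $\C[V]$-modules. From (c) and (O1), the complex $\RHom(T^\flat_u\Delta(E),\nabla'(F))$ is $\C$ for $F=E'$, and otherwise vanishes unless $h_F-h_E$ is zero on $\Pi$ and positive on $C'$. The last statement is (ii) for $T^\flat_u$, since the collections $\Delta'$ and $\nabla'$ are dual. By the second statement, Lemma~\ref{lemm:U} and Proposition~\ref{prop:depth}(ii), we have $T_u^\flat\cong T_{u+d\leftarrow u}$ on $\Db(\rO_u)$.

The set $u_0+(\fP_\Z\cap\overline C\cap\overline{C'})$ is Zariski dense in $D$. Take $u$ in its intersection with $D^\circ$, and put $u'=u+d$.
\end{proof}

\subsection{General wall-crossing}
\begin{theo}\label{theo:linear}
For all $\kappa$ and $\sigma$, the functor $T_\sigma:\Db(\rO_\kappa)\to\Db(\rO_{\sigma\kappa})$ is an equivalence, and it takes projective objects to free $\C[V]$-modules.
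\end{theo}
\begin{proof}
Choose chambers $C$ and $C'$ whose closures contain $\Re\kappa$ and $\Re\kappa+d_\sigma$ respectively, and fix $\xi\in C'$. Choose a minimal gallery from $-C'$ to $C'$ through $C$. It crosses every wall exactly once.

Use Proposition~\ref{prop:simple} at each wall, and Proposition~\ref{prop:antipode}$(+)$ within each closed chamber. This gives parameters $u_0,\dots,u_N\in\kappa+\fP_\Z$ which follow the gallery, with
\[
\Re u_0\in-C',\qquad u_m=\kappa\ \text{ for some }m,\qquad\Re u_N\in C',
\]
such that each $T_j=T_{u_j\leftarrow u_{j-1}}$ is an equivalence on $\Db(\rO)$. We write $\Delta_j$ and $\nabla_j$ for the objects attached to $u_j$.

\emph{Step 1: $T_N\cdots T_1$ takes the standard objects bijectively to the costandard objects.} For $a\in\R$, let $\mathcal T_j^{\ge a}$ be the triangulated subcategory generated by the $\Delta_j(E)$ with $h_E(\xi)\ge a$. Define $\mathcal T_j^{>a}$ similarly.

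Each wall is crossed towards the side of $\xi$. So the additional terms in Proposition~\ref{prop:simple}(ii) satisfy $h_F(\xi)>h_E(\xi)$. By descending induction on $a$, the functor $T_j$ maps $\mathcal T_{j-1}^{\ge a}$ onto $\mathcal T_j^{\ge a}$, and likewise for $>a$.

Let $K=T_N\cdots T_1\Delta_0(E)$ and $a=h_E(\xi)$. Since $-\xi$ is adapted to $u_0$, (O1) gives $\RHom(\mathcal T_0^{>a},\Delta_0(E))=0$. Hence $\RHom(\Delta_N(F),K)=0$ when $h_F(\xi)>a$. Since $\xi$ is adapted to $u_N$, the category $\mathcal T_N^{\ge a}$ is also generated by the $\nabla_N(F)$ with $h_F(\xi)\ge a$. It contains $K$, so $\RHom(\Delta_N(F),K)=0$ when $h_F(\xi)<a$.

It follows that $K$ is an iterated extension of shifts of the $\nabla_N(F)$ with $h_F=h_E$. These objects are exceptional and mutually orthogonal, and $K$ is indecomposable. So $K$ is a shift of one of them. The shift is zero, because $K$ lies in degree $0$ over $V^\circ$. Distinct $E$ give non-isomorphic $K$, which completes this step.

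\emph{Step 2: freeness.} Let $T'=T_N\cdots T_{m+1}$. By Step 1, for each $F$ there is an $E$ with
\[
T'^{-1}\nabla_N(F)\cong T_m\cdots T_1\Delta_0(E).
\]
The left side is obtained from a module by functors $\RHom$, so it lies in $\mathrm D^{\ge0}$. The right side is obtained from a module by derived tensor products, so it lies in $\mathrm D^{\le0}$. Hence $T'^{-1}\nabla_N(F)$ is a module. For a projective generator $P$ of $\rO_\kappa$, the complex $\RHom(T'P,\nabla_N(F))$ is therefore concentrated in degree $0$. By (O3), $T'P$ is $\Delta$-filtered.

Let $\tau_j$ be the translation taking $\kappa$ to $u_j$, and put $\tau_{N+1}=\sigma$. Let $T_{N+1}$ be the functor attached to $\sigma\tau_N^{-1}$, from $u_N$ to $\sigma\kappa$. Since $\Re(\sigma\kappa)$ lies in the closure of $\bar\sigma C'$, Proposition~\ref{prop:antipode}$(+)$ applies to it. So $T_{N+1}T'$ is an equivalence, and $T_{N+1}T'P$ is free over $\C[V]$.

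\emph{Step 3: identification with $T_\sigma$.} Let $K$ be the derived tensor product of the bimodules which define $T_{N+1},\dots,T_{m+1}$. Multiplication in $\bD$ gives a morphism $K\to\bB_\sigma$, which is an isomorphism over $V^\circ$.

Suppose that $\lambda_a=\lambda_b$ with $a\ne b$. By \eqref{eq:inversion}, $\tau_ja-\tau_jb$ is the value at $\Re\kappa+d_{\tau_j}$ of a form which defines a wall. As the gallery is minimal, its sign changes at most once for $m\le j\le N+1$. Repeated use of Lemma~\ref{lemm:product} shows that $\mathrm H^0(K)\to\bB_\sigma$ is surjective over $U$. By Step 2 and Proposition~\ref{prop:depth}(ii), $T_\sigma\cong T_{N+1}T'$ on $\Db(\rO_\kappa)$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}\label{subsec:proof}
We return to arbitrary $(X,G,\fD)$, and write $\bB=\bB_\sigma$, $\bH=\bH_\kappa$ and $\bH'=\bH_{\sigma\kappa}$. Let $K_1$ and $K_2$ be the cones of
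\[
\bH\to\RHom_{\bH'}(\bB,\bB),\qquad\bB\Lo_{\bH}\RHom_{\bH'}(\bB,\bH')\to\bH' .
\]
Since $\bB$ is locally perfect, the cones of the unit and counit of $(T,S)$ are the functors $K_1\Lo-$ and $K_2\Lo-$. So $T$ is an equivalence if $K_1=K_2=0$. By Lemma~\ref{lemm:HC}, both complexes have Harish-Chandra cohomology, which is locally countably generated over $\cO_X$.

Let $b\in X$ be a closed point. The formation of $K_1$ and $K_2$ commutes with completion, again because $\bB$ is perfect. By (H2) and \eqref{eq:local}, the derived fibres at $b$ of $K_1$, $K_2$ and $\bB$ are direct sums of copies of the derived fibres at $0$ of the same objects for the reflection group $(T_bX,W_0)$.

For that group, Theorem~\ref{theo:linear} shows that $K_1$ and $K_2$ annihilate the projective objects of the respective categories $\rO$, and that $\bB\Lo P$ is free. By Lemma~\ref{lemm:fibre}, the fibres of $K_1$ and $K_2$ at $0$ vanish, and the fibre of $\bB$ lies in degree $0$. Lemma~\ref{lemm:general}(iii) now gives $K_1=K_2=0$, and shows that $\bB$ is flat as a left $\cO_X$-module.

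As $X$ is smooth, flatness means that $\RG_{Y'}(\bB)\in\mathrm D^{\ge\operatorname{codim}Y'}$ for every closed $Y'\subseteq Y$. For a differential bimodule, the \v Cech complexes for the left and right $\cO_Y$-structures coincide. So $\bB$ is flat on the right as well.

Finally, by Lemma~\ref{lemm:HC}, both $T$ and its inverse $S$ preserve coherence, and neither enlarges characteristic varieties. \qed

\subsection{Morita equivalences}
\begin{prop}\label{prop:morita}
Suppose that for every $b\in X$ and every form $f=h_E-h_F$ attached to the reflection subgroup of $G_b$,
\[
f(\kappa)\in\Z_{>0}\quad\Longrightarrow\quad f(\kappa+d_\sigma)\ge0 .
\]
Then $\bB_\sigma$ and $\bB_{\sigma^{-1}}$ give mutually inverse Morita equivalences between $\bH_\kappa$ and $\bH_{\sigma\kappa}$.
\end{prop}
\begin{proof}
Consider the reflection group at $b$. By Lemma~\ref{lemm:deform}, each $f(d_\sigma)$ is an integer. So if a point $\xi$ of a chamber is close enough to $2\Re\kappa+d_\sigma$, then $\xi$ is adapted to $\kappa$ and $\bar\sigma\xi$ is adapted to $\sigma\kappa$. By Proposition~\ref{prop:antipode}$(+)$, both $T_\sigma$ and $T_{\sigma^{-1}}$ preserve $\Delta$-filtered modules.

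By \eqref{eq:inversion} and the hypothesis, $\sigma$ inverts no pair of integers with the same value of $\lambda$. So the multiplication $\bB_{\sigma^{-1}}\Lo\bB_\sigma\to\bH_\kappa$ is surjective over $U$, by Lemma~\ref{lemm:product}. By Proposition~\ref{prop:depth}(ii), its cone annihilates category $\rO$. As in \S\ref{subsec:proof}, the cone is then zero on $X$. The other product is treated in the same way.
\end{proof}

\subsection{Necessity of the condition on Hecke parameters}
\begin{prop}\label{prop:converse}
If $\bD$ contains a non-zero Harish-Chandra $(\bH_{\kappa'},\bH_\kappa)$-sub-bimodule, then $\kappa'\in\Sigma\kappa$.
\end{prop}
\begin{proof}
Since $\bD$ is simple, the bimodule equals $\bD$ over $X^\circ$. Fix $Z$, and complete at a point of $Z$ with stabiliser $G_Z$. The categories $\rO$ at this point are those of rank one. By Lemma~\ref{lemm:HC} and (O5), tensoring with the bimodule produces from each $M\in\rO_\kappa$ an object $M'\in\rO_{\kappa'}$ such that the completions of $M$ and $M'$ become isomorphic after inverting $x$.

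Let $m(\lambda)=\#\{\rho\in\Z:\lambda_\rho=\lambda\}$, and define $m'(\lambda)$ likewise for $\kappa'$. These functions are periodic modulo $l$, and each has total mass $l$ on $\C/l\Z$. Every vector of $\ve_nM'$ is killed, for large $k$, by
\[
y^k\ve_n=x^{-k}\prod_{n-k<\rho\le n}(x\partial_x-n-\lambda'_\rho)\,\ve_n .
\]
So the Jordan blocks of $x\partial_x-n$ on $\ve_nM'[x^{-1}]$ with eigenvalue $\lambda$ have size at most $m'(\lambda)$. For $M=\bH_\kappa\ve_n/\bH_\kappa y^k\ve_n$, with $n$ and $k-n$ large, a block of size $m(\lambda)$ occurs in $\ve_nM[x^{-1}]$. Hence $m\le m'$, and so $m=m'$. This says that the Hecke parameters at $Z$ agree.
\end{proof}

\end{document}
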